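# Transcendental Densities for Three Linear Forms via Weighted Local Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma(p,q)$ be the limiting density of a largest subset of $\{1,\dots,N\}$ containing no triple $\{x,px,qx\}$. We prove that $\sigma(p,q)$ is transcendental for infinitely many pairs, so a finite system of linear forms can have an irrational critical density. The proof does not identify a particular pair. We also prove that $\sigma(2,3)$, whose irrationality was asked by Erdős, is transcendental if the continued fraction of $\log_2 3$ has a property shared by almost all real numbers. Weighted local covers give an exact formula for the underlying extremal function, and a consequence of the Subspace Theorem treats the resulting double series.

## 1 Introduction

For integers $1<p<q$, let $F_{p,q}(N)$ be the largest size of a subset of $\{1,\dots,N\}$ with no triple $\{x,px,qx\}$. Graham, Spencer and Witsenhausen [7] showed that $\sigma(p,q)=\lim F_{p,q}(N)/N$ exists, as does the corresponding *critical density* of every finite system of linear forms in one variable. Their closing remarks, cited here from memory, predict irrationality for almost all systems and note that no example was known.

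**Problem 1.1.** Is there a finite system of linear forms whose critical density is irrational?

Erdős asked for the value of $\sigma(2,3)$ and whether it is irrational [3]. Chung, Erdős and Graham [5] recast the question as a covering problem on a lattice triangle and proposed a formula based on residue classes modulo three. Alexeev found that it first fails at $1536$ (see [2,3]). Veselinov [9] obtained asymptotic estimates for arbitrary sets of primes. The closest work is the recent preprint [2], which solves the covering problem exactly for $(2,3)$. We know of no irrationality result for these densities.

Call $(p,q)$ *admissible* if $p$ and $q$ are powers of distinct primes and the *slope* $\theta=\log q/\log p$ satisfies $3/2<\theta<8/5$. Our main result answers Problem 1.1.

**Theorem 1.2.** For at least one of the admissible pairs
$$(p,q)=(2,3),\qquad(3^5,2^{12}),\qquad(3^9,2^{22}),$$
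the density $\sigma(p^m,q^m)$ is transcendental for all sufficiently large $m$.

**Theorem 1.3.** For every admissible pair and every $A\ge1$ there is a $K$ with the following property. If the continued fraction of $\theta$ has infinitely many runs of $K$ consecutive partial quotients at most $A$, then $\sigma(p,q)$ is transcendental.

The hypothesis of Theorem 1.3 holds for almost every real number and for every badly approximable number, but it is not known for $\log_2 3$. Thus Erdős's question about $\sigma(2,3)$ is answered only conditionally. Theorem 1.2 is unconditional.

The combinatorial method comes from Zabokritskiy [10]. One weights overlapping local tiles by bounded information about their position, and finishes by integrality once the defect is smaller than the number of colors. We combine this with a Peierls-type contour argument. For $(2,3)$ the resulting formula computes the same function as [2], and we claim no novelty in that case. We need it for the other pairs as well.

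The use of repetitions with the Subspace Theorem follows Adamczewski and Bugeaud [1]. Multiplying one approximate relation by many monomials is a device of Ru and Vojta [8] and of Corvaja and Zannier [6]. We also recall, without having checked it, a 2026 announcement that uses an exact formula and the Subspace Theorem for Erdős Problem 1062, which does not concern a finite system of forms.

**Organization of the paper.** Sections 2 and 3 state and prove the exact formula. Section 4 describes its increments by two rotation sums. Section 5 proves the Diophantine lemma. Section 6 proves Theorem 1.3, Section 7 proves Theorem 1.2, and Section 8 lists open problems.

## 2 Staircases and color classes

Fix an admissible pair and identify $p^aq^b$ with $(a,b)$. Let $\tau(t)$ be the least size of a set meeting every triple $\{x,px,qx\}$ of such numbers up to $t$. Every positive integer is uniquely $kp^aq^b$ with $k$ divisible by neither $p$ nor $q$. Summing over $k$ gives the formula of [7]:
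$$\sigma(p,q)=1-\Big(1-\frac1p\Big)\Big(1-\frac1q\Big)\sum_{d=p^aq^b}\frac{\tau(d)-\tau(d-0)}{d}.\tag{2.1}$$

Let $t\ge p^3q$ and $\lambda_b=\lfloor\log_p(t/q)-b\theta\rfloor+1$. The triples are the *up-triangles* $\{v,v+(1,0),v+(0,1)\}$ with anchor $v$ in
$$\mathcal A=\{(a,b):b\ge0,\ 0\le a<\lambda_b\}.$$
Let $R$ be their union. Color $(a,b)$ by $a-b\bmod3$, and let $L_j\subset R$ be the class of color $j$. Put $e_j=1$ if $\lambda_0-\lambda_2=4$ and $j\equiv\lambda_0+1\pmod3$, and $e_j=0$ otherwise.

**Theorem 2.1.** $\tau(t)=\min_j\,(|L_j|-e_j)$.

Each $L_j$ meets every up-triangle. If $e_j=1$, its points $(\lambda_0-1,1)$, $(\lambda_0-3,2)$, $(\lambda_0-2,0)$ can be replaced by $(\lambda_0-1,0)$ and $(\lambda_0-3,1)$. This proves the upper bound.

For the lower bound we also use the *down-triangles* $\{v,v-(1,0),v-(0,1)\}\subset R$. The two kinds of triangle fill a polygon with three corners: the origin $O$, the top point $P$ of column $0$, and $C=(\lambda_0,0)$. Its *sides* are the left side $OP$, the hypotenuse $PC$ and the bottom $CO$, each including its ends. We traverse the boundary in this order and write $v^-,v^+$ for the neighbors of $v$ along it.

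The hypotenuse consists of *flat* steps $(1,0)$ and *slant* steps $(1,-1)$. Each of its points other than $P$ and $C$ has one of three types:

- *reflex*: a slant step followed by a flat step;
- *convex*: a flat step followed by a slant step;
- *straight*: two slant steps.

A reflex point $r$ is *light* if $r^-$ is straight, and *heavy* otherwise. A heavy point is *inner* if $r^-$ is convex. A reflex point is *closing* if $r^{++}$ is not reflex.

The differences $\lambda_b-\lambda_{b+1}$ lie in $\{1,2\}$. Since $3/2<\theta<8/5$, they avoid the patterns $11$, $222$ and $22122$. Consequently:

- every straight point is followed by a reflex point or by $C$;
- every inner heavy point is closing;
- between two inner heavy points there is a light closing point.

Finally, $\lambda_0-\lambda_2=4$ exactly when row $1$ contains an inner heavy point $h$. In that case $e_j=1$ for the color $j$ of $h^-$.

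## 3 Weighted local covers of a staircase

### 3.1 The defect identity

Let $m(v)$ be $3$ minus the number of up-triangles containing $v$. It is $2$ at corners and convex points, $1$ at other boundary points, and $0$ in the interior.

Let $H$ be a minimum hitting set, with indicator $x$. We may assume that $H$ contains no corner or convex point, since such a point can be exchanged for another point of its only up-triangle. Double counting gives
$$W(H):=3|H|-|\mathcal A|=\sum_{T\text{ up}}(|H\cap T|-1)+\sum_v m(v)x(v).\tag{3.1}$$

A *node* is a *free point*, meaning a point outside $H$, or a *bond*, meaning an edge with both ends in $H$. No flat edge is a bond. A free point is *located* at itself. A bond is located at the third vertex of the down-triangle of the plane that contains it.

A triangle is *defective* if $|H\cap T|\ne1$. Join the center of each defective triangle to its free vertices and to the midpoints of its bonds. We call the connected pieces of this plane figure *components*. Within one triangle, node locations differ by at most $2$ in each coordinate.

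Let $g:R\to\mathbb Z$. Give an interior bond the value of $g$ at its location, and give a boundary bond $vv'$ the value $-1-g(v)-g(v')$. Put $\psi=g+1/3$ and
$$\psi\langle T\rangle=\sum_{\text{bonds }\nu\subset T}\psi(\nu)+(1-|H\cap T|)\sum_{\text{free }v\in T}\psi(v).$$
The defective triangles are our tiles. Their *costs* are $\kappa(T)=|H\cap T|-1-\psi\langle T\rangle$ for up-triangles and $\kappa(T)=\psi\langle T\rangle$ for down-triangles. Explicitly:

| Triangle | Cost |
|---|---|
| up, two points of $H$ | $1+g(\text{free point})-g(\text{bond})$ |
| up, three points of $H$ | $1-\sum g(\text{bonds})$ |
| down, two points of $H$ | $0$, and its two nodes have the same location |
| down, zero or three points of $H$ | $1+\sum g(\text{vertices})$ |

Give flat boundary edges the sign $\eta=-1$ and all other boundary edges the sign $\eta=1$. For a free boundary point put $\partial v=\sum_{v'=v^\pm}\eta_{vv'}(x(v')-\frac12)$. For a boundary bond put $\partial\nu=-1$. A boundary node with $\partial\nu\ne0$ is a *terminal*.

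Write $\kappa(\mathcal K)$ for the total cost of a component $\mathcal K$. Then
$$\kappa(\mathcal K)=\sum_{T\text{ up in }\mathcal K}(|H\cap T|-1)+\sum_{\text{terminals of }\mathcal K}\partial\nu\,\psi(\nu).\tag{3.2}$$
Indeed, an interior bond occurs once with each sign. At an interior free point, the three up-triangles and the three down-triangles each use all six neighbors once, so its terms cancel. At a boundary node the same cancellation leaves $\partial\nu$.

Expanding edge by edge shows that every boundary word $x$ with no flat bond satisfies
$$\sum_v m(v)x(v)-\sum_\nu\partial\nu\,\psi(\nu)=c(g)+\sum_v s(v)x(v),\tag{3.3}$$
where $c(g)$ does not depend on $x$ and
$$s(v)=\begin{cases}m(v)+g(v^-)-g(v^+),&v^-v\text{ is flat},\\ m(v)-g(v^-)+g(v^+),&vv^+\text{ is flat},\\ m(v)-1-g(v^-)-g(v)-g(v^+),&\text{otherwise.}\end{cases}$$
For the choice $g(a,b)=b$, every $\kappa(T)$ and every $s(v)$ is divisible by $3$.

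A boundary edge that is not a bond has a *phase*: the unique $j$ for which $H$ agrees with $L_j$ at both ends. Give each half of a boundary bond the color of its end as phase. Colors change by $+1$ along flat edges and by $-1$ along all other boundary edges. It follows that the phase changes only at terminals, where it changes by $\partial\nu$ modulo $3$.

The cancellation in (3.2) also applies to the constant function $\psi=1$, for which every $\psi\langle T\rangle$ is divisible by $3$. Hence the phase changes at the terminals of one component sum to zero modulo $3$.

### 3.2 The weights

From now on take $g=1$ at straight points and $g=-1$ at reflex points. Also take $g(C)=-1$ if $C^-$ is straight, and $g=0$ elsewhere. Every boundary bond then has $g=-1$. The function $s$ is the sum of the following *charges*:

- for each inner heavy point $h$, the value $2$ at $h^-$ and $1$ at $h$;
- unless $P^+$ is straight, the value $2$ at $P$ and $1$ at $P^+$;
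- the value $1$ at $C$, together with $1$ at $C^-$ if that point is convex and $1$ at $C^+$ otherwise;
- the value $1$ at $O$.

The two points of a charge have different colors.

A bond has $g=1$ only if it is located at a straight point $v$. It is then the bond $\{v-(1,0),v-(0,1)\}$. No two points with $g=-1$ are adjacent. The table therefore shows that all costs are nonnegative integers.

Apart from down-triangles with two points of $H$, a tile of cost zero has one of the following forms. Here $r$ is a point with $g(r)=-1$, and $v$ is straight.

- $Z_1(r)$ and $Z_2(r)$: an up-triangle with free point $r$ and with bond located at $r+(-2,1)$ or at $r+(1,-2)$, respectively.
- $Z_3(r)$: the down-triangle $\{r,r-(1,0),r-(0,1)\}$.
- $Z_4(r)$: the down-triangle $\{r,r+(1,0),r+(1,-1)\}$.
- $Z_5(v)$: an up-triangle with nodes located among $v$, $v-(1,1)$, $v-(2,0)$, $v-(0,2)$.

If $r$ is heavy then $r^-\notin H$, so $Z_1(r)$ does not occur. Neither does $Z_3(r)$. If it were empty, the up-triangle $\{r-(1,0),r,r^-\}$ would miss $H$. If it were full, $r$ could be deleted from $H$.

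### 3.3 Cuts

For a reflex point $r=(a_r,b_r)$, define its *vertical cut* $\{a<a_r\}$ and its *bent cut* $\{a<a_r,\ b\ge b_r-1\}$. If $r$ is light, modify both sets in two ways. Remove $r-(1,0)$. Add $r$ if $Z_1(r)$ occurs and $r-(0,1)\notin H$; in that event $r$ lies in no other defective triangle and no bond is located at $r$.

A tile or component *crosses* a cut if it has nodes located both inside and outside it.

**Lemma 3.1.** A component that crosses a cut contains a crossing tile of positive cost. No tile crosses two vertical cuts. No tile crosses the bent cuts of two closing points.

*Proof.* The tiles $Z_i$ of points before $r$ lie inside the cuts at $r$, and those of points after $r$ lie outside. The tiles $Z_2(r),Z_3(r),Z_4(r)$ lie outside whenever they occur. Thus the only possible crossing tile of cost zero is $Z_1(r)$.

If $Z_1(r)$ crosses, then $r-(0,1)\in H$, so $\{r-(1,0),r-(0,1)\}$ is a bond located at $r$. Its up-triangle belongs to the same component and has cost at least $2$. It has a node located at $r-(1,1)$ or $r-(2,0)$, so it crosses.

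Now let $r$ precede $r'$. Then $a_{r'}-a_r\ge2$, and $a_{r'}-a_r\ge3$ if $r'$ is light. If both are closing, then $b_r-b_{r'}\ge2$. A node other than $r$ inside the first cut and a node outside the second therefore differ by at least $3$ in some coordinate. If $r$ itself was added to the first cut, its only tile does not cross that cut. ∎

We record where terminals lie.

- Left terminals lie inside every vertical cut.
- Bottom terminals lie outside the bent cut at $r$ when $b_r\ge2$.
- A hypotenuse terminal lies inside both cuts at $r$ or outside both. It is inside if it comes at or before $r^-$. It is outside if it comes at or after $r^+$, or equals $r$ with $r$ heavy.

### 3.4 Proof of Theorem 2.1

Since $W(L_j)=3|L_j|-|\mathcal A|$, integrality reduces the theorem to
$$W(H)\ge\min_j\,(W(L_j)-3e_j)-2.\tag{3.4}$$

**Case 1: some component has terminals on all three sides.** Let $k$ be the number of inner heavy points in rows $b\ge2$. These rows contain at least $2k-1$ closing points. For each of them the component crosses the vertical or the bent cut, according to the position of a fixed hypotenuse terminal. At least $k$ of the crossed cuts have the same type, so the component has cost at least $k$.

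By (3.1)–(3.3), $W(H)\ge c(g)+k$. The total charge is at most $3(k+e+2)$, where $e=e_0+e_1+e_2$. The sets $L_j$ have no defects, so the average of $W(L_j)-3e_j$ is at most $c(g)+k+2$. This gives (3.4).

**Case 2: every component misses a side.** The *span* of a component with terminals is the smallest boundary arc that contains them and avoids such a side. A span contains at most one corner. By planarity, terminals of different components do not interlace, so spans are nested or disjoint. The net phase change across a maximal span is zero. Hence a single phase $j$ holds outside all maximal spans.

For a maximal span $I$, sum over the components with terminals in $I$ and put
$$D(I)=\sum_{T\text{ up}}(|H\cap T|-1)+\sum_{v\in I}m(v)\big(x(v)-\mathbf 1_{L_j}(v)\big).$$
By (3.1), $W(H)-W(L_j)\ge\sum_I D(I)$.

Apply (3.3) to $\mathbf 1_{L_j}$, and to the word equal to $x$ on $I$ and to $\mathbf 1_{L_j}$ elsewhere. Together with (3.2), this gives, for every $g$,
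$$D(I)=\sum_T\kappa(T)+\sum_{v\in I}s(v)\big(x(v)-\mathbf 1_{L_j}(v)\big).$$
The choice $g(a,b)=b$ shows that $3\mid D(I)$.

Our chosen weights give $D(I)\ge\kappa(\mathcal K)-\mathrm{loss}$. Here $\mathcal K$ is the component with span $I$, and the loss is the total charge on the free points of color $j$ in $I$. Neither edge at such a point has phase $j$, so both its neighbors lie in $I$. There are three possibilities.

*$\mathcal K$ misses the hypotenuse.* Only the charge at $O$ can contribute, so $D(I)\ge-1$.

*$\mathcal K$ misses the bottom.* The first contributing charge loses at most $2$. Each later one belongs to an inner heavy point $h$ and also loses at most $2$. If $h^{--}$ is reflex, then $\mathcal K$ crosses the vertical cuts at $h^{--}$ and $h$, which pay for this loss. If $h^{--}=P$, the charges at $P$ and $h$ together put at most $3$ on any color, and $\mathcal K$ crosses the cut at $h$. Thus $D(I)\ge-2$.

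*$\mathcal K$ misses the left side.* Suppose $k$ inner heavy charges contribute. The loss is at most $2k+1$, where the last unit comes from the charge at $C$. The component crosses the bent cut at each of these heavy points in a row $b\ge2$. It also crosses the bent cut at a light closing point between each consecutive pair. Thus $D(I)\ge-2$, unless the last of these heavy points lies in row $1$ and loses $2$. In that event $e_j=1$ and $D(I)\ge-3$.

Divisibility by $3$ now gives $D(I)\ge0$, except for at most one span, where $D(I)\ge-3e_j$. This proves (3.4). ∎

## 4 The increment array

Put $\omega=e^{2\pi i/3}$. Identify integer triples modulo $(1,1,1)$ with $\mathbb Z[\omega]$ through $(n_0,n_1,n_2)\mapsto n_0+n_1\omega+n_2\omega^2$.

For large $d=p^aq^b$, let $Z(a,b)$ be the triple whose $k$th entry is $|L_j|-e_j$, with $j\equiv a-b+k$, evaluated just before $t=d$. At $t=d$ this triple increases by
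$$\Delta_0=(0,0,0),\quad\Delta_1=(0,0,1),\quad\Delta_3=(1,0,1),\quad\Delta_b=(1,0,0)\ \text{ otherwise}.$$
To see this, note that a point of row $0$ enters $R$ only together with a point of row $1$. The correction $e_j$ switches on when a point of row $1$ arrives, and off when a point of row $3$ arrives.

By Theorem 2.1, the increment of $\tau$ at $d$ is
$$\epsilon(a,b)=\min\big(Z(a,b)+\Delta_b\big)-\min Z(a,b)\in\{0,1\}.\tag{4.1}$$
We use two properties of this rule.

- Every $\Delta_b$ has middle entry zero, so the right side is nondecreasing in $n_1$.
- For $b\ge4$, it equals $1$ exactly when $n_0<\min(n_1,n_2)$.

Put $\beta=1+1/\theta$, $\beta'=1+\theta$ and
$$S(a)=\sum_{u=1}^a\omega^{-\lfloor u\beta\rfloor},\qquad S'(b)=\sum_{y=1}^b\omega^{\lfloor y\beta'\rfloor}.$$
The lattice points of value less than $d$ fall into three groups:

- the rectangle $[0,a]\times[0,b]$, without $(a,b)$;
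- the points $(a-u,b+y)$ with $1\le u\le a$ and $1\le y<u/\theta$;
- the points $(a+u,b-y)$ with $1\le y\le b$ and $1\le u<y\theta$.

Summing the inner geometric series gives
$$(\omega-1)Z(a,b)=\pi(a,b)-S(a)+\omega S'(b)+\chi(b),\tag{4.2}$$
where $\pi$ has period $3$ in each variable. The term $\chi(b)$ accounts for $e_j$ and for the possible point of row $0$ outside $R$. For $b\ge4$ it depends only on the residues modulo $3$ of $b$ and of $\lfloor y\beta'\rfloor$ for $b-3\le y\le b$.

Use (4.1) and (4.2) as definitions for all $a,b\ge0$, and set $\epsilon=0$ at negative indices. This changes only finitely many increments. By (2.1), $\sigma(p,q)$ is transcendental exactly when
$$\xi=\sum_{a,b\ge0}\epsilon(a,b)p^{-a}q^{-b}$$
is transcendental.

The array $\epsilon$ depends only on $\theta$. Its entry at $(a,b)$ is determined by the *column state* $(a\bmod3,\,S(a))$ and the *row state* $(b\bmod3,\,\omega S'(b)+\chi(b),\,\Delta_b)$.

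The next lemma is a form of the Denjoy–Koksma inequality.

**Lemma 4.1.** If $|n\beta-3k|\le B/n$ and $\gcd(n,k)\le B$, then the sum of $\omega^{-\lfloor u\beta\rfloor}$ over any $n$ consecutive integers is $O(B)$. The same holds for $\beta'$.

*Proof.* Modulo $1$, the points $u\beta/3$ lie within $B/n$ of a progression with difference $k/n$. Each third of the circle therefore contains $n/3+O(B)$ of them. ∎

**Lemma 4.2.** For every $z\in\mathbb Z[\omega]$ and $h\in\mathbb Z$ there is a point $(a,b)$ with $a\equiv0$, $b\equiv1\pmod3$ and $b\ge4$, such that $z+Z(a,b)=(0,h,n)$ for some $n\ge2$.

*Proof.* Consider the fractions $y/u$ on the Stern–Brocot path to $1/\theta$. Infinitely many have $3\mid u+y$. Indeed, if two Farey neighbors and their mediant all have $u+y\not\equiv0$, then the next mediant has $u+y\equiv0$. Choose an infinite family of such fractions with $u\bmod3$ fixed and with a fixed sign $\varsigma$ of $u/\theta-y$.

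For these fractions $\lfloor i\beta\rfloor=\lfloor i(u+y)/u\rfloor$ when $0<|i|<u$. Suppose $n\beta$ is sufficiently close to $3\mathbb Z$ in terms of $u$. Then the sum of $\omega^{-\lfloor i\beta\rfloor}$ over $(n,n+u]$ or over $(n-u,n]$ equals $\mu_+$ or $\mu_-$. The sign records on which side of $3\mathbb Z$ the right endpoint, multiplied by $\beta$, falls. Here
$$\mu_+=\sum_{k=0}^{u-1}\omega^{-\lfloor3k/u\rfloor},\qquad\mu_-=\mu_+-1+\omega.$$
Thus $(\mu_+,\mu_-)=(1,\omega)$ if $u\equiv1$, and $(-\omega,-1)$ if $u\equiv2$. Either pair is a basis of $\mathbb Z[\omega]$.

The same computation applies to $S'$, with $y\equiv-u$ in place of $u$ and $-\varsigma$ in place of $\varsigma$. It gives values $\mu'_\pm$ with $\omega\mu'_\pm=-\mu_\pm$.

Start at $0$, add $k_1+1$ denominators from the family, and then subtract $k_2+1$ more. Choose each far smaller than its predecessor. This produces $a>0$ with $S(a)=k_1\mu_\varsigma-k_2\mu_{-\varsigma}$. Using numerators in the same way produces $b_*$ with $\omega S'(b_*)=-k_3\mu_{-\varsigma}+k_4\mu_\varsigma$.

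Take all $k_i$ divisible by $3$ and put $b=b_*+4$. Then (4.2) becomes
$$(\omega-1)Z(a,b)=\text{constant}+(k_4-k_1)\mu_\varsigma+(k_2-k_3)\mu_{-\varsigma}.$$
So $z+Z(a,b)$ runs over a whole coset of $(\omega-1)\mathbb Z[\omega]$. Such a coset consists of all triples with a given sum modulo $3$. ∎

## 5 Separated blocks in sums of units

Let $\mathcal S$ consist of $\infty$ and the two primes dividing $pq$. We use two standard results [4, Chapter 7].

**Subspace Theorem.** For each $w\in\mathcal S$, take $N$ independent linear forms $L_{w,i}$ in $N$ variables. Their coefficients are real algebraic for $w=\infty$ and rational otherwise. For $\delta>0$, the nonzero $\mathcal S$-integral vectors with $\prod_{w,i}|L_{w,i}(\mathbf x)|_w\le H(\mathbf x)^{-\delta}$ lie in finitely many proper subspaces of $\mathbb Q^N$. Here $H$ is the height.

**Unit equation theorem.** A homogeneous linear equation with nonzero rational coefficients has, up to scaling, finitely many solutions in $\mathcal S$-units with no vanishing proper subsum.

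In the next lemma the required separation depends on the number $r$ of different coefficients, and not on the number of terms.

**Lemma 5.1.** Fix disjoint finite sets $I\ne\varnothing$ and $J$, real algebraic numbers $c_i$, and labels $k(i)\in\{1,\dots,r\}$. Along a sequence with $\ell\to\infty$, consider sums
$$\Sigma=\sum_{i\in I\cup J}c_i\,p^{a_i}q^{b_i}V_{k(i)},$$
with integers $a_i,b_i=O(\ell)$ and integers $|V_k|\le e^\ell$. Put $D=18r^2\ell$ and assume:

1. for all $i\in I$ and $j\in J$, either $|a_i-a_j|\log p\ge D$ or $|b_i-b_j|\log q\ge D$;
2. $|\Sigma|\le e^{-D}\min_{i\in I}p^{a_i}q^{b_i}$.

Then the subsum over $I$ vanishes infinitely often.

*Proof.* Identify sequences that agree along a fixed nonprincipal ultrafilter, and take all limits along it.

The exponent sequences $(a_i,b_i)$ and the constant sequences generate a group $\mathbb Z^2\oplus\Gamma$, with $\Gamma$ free of finite rank. Absorbing constant factors into the $c_i$, we may assume that all exponents lie in $\Gamma$. Write $U^\gamma=p^aq^b$ for $\gamma=(a,b)$. By the unit equation theorem, a nonzero element of the Laurent ring $\mathbb Q[\Gamma]$ has a nonzero value.

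For $w\in\mathcal S$, put $\|x\|_w=\lim\ell^{-1}\log|x|_w$ and $w(\gamma)=\|U^\gamma\|_w$. The three numbers $w(\gamma)$ sum to zero. For a vector $Q$ of Laurent polynomials, let $\deg_wQ$ be the maximum of $w$ on its support.

*A basic inequality.* Let $B=(B_1,\dots,B_k)$ be chosen among the $V$'s. Let $\Omega\subset\Gamma$ be a finite set such that the sequences $U^\gamma B_l$, for $\gamma\in\Omega$ and $l\le k$, are linearly independent over $\mathbb Q$. Let $Q\ne0$, with real algebraic coefficients if $w=\infty$ and rational coefficients otherwise. Put $\Omega'=\{\gamma:\gamma+\operatorname{supp}Q\subset\Omega\}$. We claim
$$|\Omega'|\,\big(\deg_wQ-\|Q\cdot B\|_w\big)\le k|\Omega|.\tag{5.1}$$

Consider the vector $(U^\gamma B_l)$. With the coordinate forms at all three places, the sum of all the logarithmic sizes is at most $k|\Omega|$. Order the monomials by a translation-invariant order refining $w$. At the place $w$, for each $\gamma\in\Omega'$, replace the coordinate of the leading monomial of $U^\gamma Q$ by the form $U^\gamma Q\cdot B$.

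The new system is triangular, hence independent. The upper bound drops by the left side of (5.1). If it became negative, the Subspace Theorem would contradict the independence of the coordinates. This proves (5.1).

Now let $B$ be a maximal subfamily of the $V$'s that is independent over $\mathbb Q[\Gamma]$. Large boxes $\Omega$ have $|\Omega'|/|\Omega|\to1$, so
$$\|Q\cdot B\|_\infty\ge\deg_\infty Q-r\qquad(Q\ne0).\tag{5.2}$$

*Relations are narrow.* Take another member $V$. By unique factorization, all relations among $V,B_1,\dots,B_k$ are multiples of one primitive relation $Q$. Let $w$ be a finite place. Suppose the values of $w$ on $\operatorname{supp}Q$ have diameter greater than $2T$.

Multiplication cannot decrease this diameter. Hence no relation is supported in a slab $\{y\le w<y+2T\}$. Let $Q'$ consist of the terms of $Q$ with $w>\deg_wQ-T$. Since $Q$ is a relation, the value of $Q'$ has $\|\cdot\|_w\le\deg_wQ-T$.

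Intersect a large box with the slabs and average over $y$. This gives a set $\Omega$ for which $Q'$ has $|\Omega'|/|\Omega|\ge\frac12-o(1)$. Then (5.1) gives $T\le2r$. So the diameter is at most $4r$ at both finite places.

*Separating the sum.* Translate each primitive relation so that its support contains $0$. Let $G$ be the product of the coefficients of the dependent $V$'s in these relations. Then every $GV_k$ is a combination of the $B_l$. The coefficients in these combinations, and $G$ itself, are supported where $|w|\le4r^2$ at the finite places, and hence where $|w|\le8r^2$ at $\infty$.

This writes $G\Sigma=(Q^I+Q^J)\cdot B$. The supports of $Q^I$ and $Q^J$ are disjoint by assumption 1. If $Q^I\ne0$, then (5.2) gives
$$\|\Sigma\|_\infty\ge\min_{i\in I}\|p^{a_i}q^{b_i}\|_\infty-16r^2-r,$$
contrary to assumption 2. Thus $Q^I=0$. Since $G$ has a nonzero value, the subsum over $I$ vanishes. ∎

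## 6 Runs of bounded partial quotients

We prove Theorem 1.3. Let $\rho\to\infty$ through convergent denominators in the middle of the given runs. Every length $L$ used below lies within a factor of $\rho$ that depends only on $p,q,A$. We choose $K$ last, so that all these lengths lie within the run.

Write $\|\cdot\|$ for the distance to the nearest integer. The following facts hold for $\beta$, and likewise for $\beta'$ and $S'$. Their constants depend only on $A$.

**(F1)** $\|u\beta\|\ge c/L$ for $1\le u\le L$.

**(F2)** Any $L$ consecutive integers contain a multiple $n$ of $3$ with $n\beta\bmod3$ in any prescribed arc of length $c'/L$.

**(F3)** If $3\mid n$, $n=O(\rho)$ and $n\beta$ is within $O(1/L)$ of $3\mathbb Z$, then $S(n)=O(1+\log(1+n/L))$.

The first two are standard properties of continued fractions.

For (F3), subtract convergent denominators of size at least $L$ greedily from $n/3$. There are $O(1+\log(1+n/L))$ subtractions, and each changes $S$ by $O(1)$ by Lemma 4.1. The remainder $n'$ satisfies $n'=O(L)$ and $\|n'\beta\|=O(1/L)$. If $n'>0$, then (F1) bounds the greatest common divisor of $n'$ and the integer nearest to $n'\beta$. So Lemma 4.1 also gives $S(3n')=O(1)$.

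**Lemma 6.1.** For every fixed $\Lambda\ge4$ there are positive integers $w=O(\rho)$ and $u=\Lambda\rho+O(\rho)$, with $u\ge\Lambda\rho$, such that:

1. the column states at $a$ and $a+w$ agree for $u-2\rho\le a<u$;
2. $Z(a+w,b)-Z(a,b)$ is constant and equal to $\omega$ or $-\omega$ for $u\le a\le u+3\rho$ and all $b$.

Assertion 1 also holds for row states, with other $w$ and $u$.

*Proof.* Consider the multiples $n$ of $3$ up to $\Lambda_1\rho$ with $n\beta\bmod3\in[0,c/(4\rho))$. By (F2) their number grows linearly in $\Lambda_1$. By (F3), $S$ takes $O(\log^2\Lambda_1)$ values on them. For a suitable constant $\Lambda_1$, two of them, $n$ and $n+w$, therefore have the same value of $S$.

Call $u$ a *flip* if $\lfloor(u+w)\beta\rfloor\not\equiv\lfloor u\beta\rfloor\pmod3$. By (F1), flips are more than $3\rho$ apart. The difference $S(a+w)-S(a)$ changes only at flips. It equals $f(a\beta)$, where
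$$f(x)=\sum_{i=1}^w\omega^{-\lfloor x+i\beta\rfloor}.$$

Consider the set of $x$ with $f(x)=0$ and $\lfloor x+(w+1)\beta\rfloor\not\equiv\lfloor x+\beta\rfloor\pmod3$. It is nonempty, as the first flip after $n$ shows. It is invariant under $x\mapsto x+1$. By (F1), it contains an interval of length at least $c/(w+1)$.

Translate this interval so that the integer nearest to $x+\beta$ is $2$ modulo $3$. By (F2), the translated interval contains $(u-1)\beta$ modulo $3$ for some $u$ in the required range.

Then $u$ is a flip, and the difference vanishes on $[u-3\rho,u)$. At $u$ it becomes $\pm(\omega^{-2}-\omega^{-1})=\pm(\omega-1)\omega$. Now apply (4.2). The argument for rows is the same. ∎

*Proof of Theorem 1.3.* Suppose that $\xi$ is algebraic. Apply Lemma 6.1 with $\Lambda=4$, and put $a_1=u-2\rho$ and $a_2=a_1+w$. Define the tails
$$T(a)=\sum_{i,b\ge0}\epsilon(a+i,b)p^{-i}q^{-b}.$$

*The two tails differ.* In $T(a_2)-T(a_1)$, the terms with $i<2\rho$ vanish. Those with $2\rho\le i\le5\rho$ all have the same sign, because (4.1) is monotone in $n_1$.

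By (F2), choose a multiple $n$ of $3$ in $[u,u+\rho]$ with $n\beta\bmod3\in[0,c'/\rho)$. By (F3), $S(n)$ is bounded. Along a subsequence there is therefore one $z$ such that $Z(n+a,b)=z+Z(a,b)$ for every fixed $(a,b)$ and all large $\rho$.

Apply Lemma 4.2 with $h=0$ or $h=1$, according to the sign in Lemma 6.1. It gives a nonzero term with $i\le3\rho+O(1)$ and $b=O(1)$. The terms with $i>5\rho$ total $O(p^{-5\rho})$. Hence, for large $\rho$,
$$|T(a_2)-T(a_1)|\ge p^{-4\rho}.\tag{6.1}$$

*A separated block.* By Lemma 6.1, choose $b_1<b_2=O(\rho)$ with $b_1\ge a_2+5\rho$, such that the row states at $b_1+j$ and $b_2+j$ agree for $0\le j\le\rho$. Put
$$\delta(i,j)=\sum_{\mu,\nu\in\{1,2\}}(-1)^{\mu+\nu}\epsilon(a_\mu+i,b_\nu+j).$$
Then
$$\sum_{i,j}\delta(i,j)p^{-i}q^{-j}-(p^{a_2}-p^{a_1})(q^{b_2}-q^{b_1})\,\xi=0,\tag{6.2}$$
and $\delta(i,j)=0$ whenever $0\le i\le\rho$ or $0\le j\le\rho$.

Truncate the array $\epsilon$ to $a,b<\Lambda_0\rho$. For a suitable constant $\Lambda_0$, the resulting error in (6.2) is at most $p^{-\rho}$.

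Let $L=\rho/M$, with $M$ a large constant. Cut the $a$-axis at the multiples $n$ of $3$ with $n\beta\bmod3\in[0,c'/L)$. By (F1) and (F2), the pieces have length comparable to $L$ and at most $L$, and only $O(1)$ lengths occur.

The sequence of column states on a piece is determined by its length, by $S(n)$, and by the position of $n\beta$ in the arc relative to the points $-i\beta\bmod1$, $|i|\le L$. By (F1), only $O(1)$ of these points lie in the arc. By (F3), there are thus $O(\log^2M)$ different sequences.

Also cut at the ends of the ranges $[a_\mu,a_\mu+\rho]$ and at the truncation point. This adds $O(1)$ types. Treat the rows in the same way.

The sum over a product of two pieces is a monomial $p^aq^b$ times an integer of size at most $4(pq)^L$. Including the integer $1$ for the terms containing $\xi$, there are $r=O(\log^4M)$ different integers. Put $\ell=2L\log(pq)$, and fix $M$ so large that $18r^2\ell\le\rho\log p$.

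Discard the pieces in the two strips where $\delta$ vanishes, since their total is zero. Let $I$ consist of the four terms containing $\xi$ and the pieces with $i,j<0$. Their monomials have nonnegative exponents. Every other monomial has an exponent at most $-\rho$.

The number of terms is bounded, so along a subsequence their signs and labels are fixed. By Lemma 5.1, the part of (6.2) indexed by $I$ vanishes infinitely often. The remaining part of (6.2) then vanishes too:
$$(q^{b_2}-q^{b_1})\big(T(a_2)-T(a_1)\big)+\sum_{i<0,\ j\ge0}\delta(i,j)p^{-i}q^{-j}=0.$$
The last sum is $O(p^{a_2})$. Hence $T(a_2)-T(a_1)=O(p^{-5\rho})$, contradicting (6.1). ∎

## 7 Large partial quotients

**Proposition 7.1.** Let $(p,q)$ be admissible. Let $(u_0,y_0)$ run through primitive vectors with $u_0\to\infty$ and $3\nmid u_0+y_0$. Suppose that $\eta=u_0/\theta-y_0$ satisfies $u_0\eta\to0$, and put $X=1/|\eta|$. Then at least one of the following holds.

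(a) The density $\sigma(p^m,q^m)$ is transcendental for all sufficiently large $m$.

(b) Along a subsequence there are primitive vectors $(u,y)$ with $3\mid u+y$, $u\asymp X$ and $u(u/\theta-y)\to0$.

*Proof.* We may assume that the sign $\varsigma$ of $\eta$ is fixed. Note that $u_0=o(X)$. Partition $\mathbb Z^2$ into the lines $uy_0-yu_0=-\varsigma i$, for $i\in\mathbb Z$. On line $i$,
$$u/\theta-y=\varsigma\,(u/X-i)/u_0,\tag{7.1}$$
which changes sign only at $u=iX$.

Hence $\lfloor(u+u_0)\beta\rfloor=\lfloor u\beta\rfloor+u_0+y_0$ whenever $u$ and $u+u_0$ lie between the same two consecutive multiples of $X$. Since $3\nmid u_0+y_0$, the terms of $S$ sum to zero over $w=3u_0$ consecutive such indices.

The column states thus have period $w$, except within $O(u_0)$ of the multiples of $X$. Likewise the row states have period $w'=3y_0$, except within $O(u_0)$ of the multiples of $X/\theta$.

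*Choosing a line.* Take $(u',y')$ on line $1$ with $3\mid u'+y'$, and put $\gamma=(X-u')/u_0$. This number is irrational. The first point of line $i\ge1$ with $u>iX$ is
$$(u_1,y_1)=i(u',y')+\lceil i\gamma\rceil(u_0,y_0).$$
It satisfies $3\mid u_1+y_1$ exactly when the fractional part of $i\gamma/3$ exceeds $2/3$.

Pass to a subsequence along which $\gamma/3$ converges modulo $1$. If the limit is $0$ or $1/2$, then $2\gamma=3k+o(1)$ for integers $k$. By (7.1), the vector $2(u',y')+3k(u_0,y_0)$ gives (b), after division by $2$ if necessary.

Otherwise some fixed $i$ gives $3\mid u_1+y_1$ along a subsequence. This is clear if the limit is irrational or has denominator at least $4$. If its denominator is $3$, one of $i=1,2,3$ works, depending on the side from which the limit is approached.

Fix this $i$. We have $|u_1\beta-(u_1+y_1)|\le1/X$ and $\gcd(u_1,y_1)\mid i$. So $S(u_1)$ is bounded by Lemma 4.1. Along a further subsequence, (4.2) gives
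$$Z(u_1+a,b)=z(a,b)+Z(a,b)$$
eventually for each fixed $(a,b)$. Here $z$ is a fixed function of period $3$ in each variable.

*A nonzero cluster.* Put
$$\delta(a,b)=\epsilon(a,b)-\epsilon(a-w,b)-\epsilon(a,b-w')+\epsilon(a-w,b-w').$$
This array is supported in clusters of diameter $O(u_0)$ around the points $(jX,\,j'X/\theta)$, with $j,j'\ge0$.

Consider the cluster at $(iX,0)$. It vanishes in columns $a<u_1$. For $u_1\le a<u_1+u_0$, the only departure from the preceding periodic pattern is the floor at $u_1$. Since $3\mid u_1+y_1$, equation (4.2) gives $Z(a,b)-Z(a-w,b)=\pm1$, with a fixed sign.

Thus $\delta(u_1+a,b)$ is eventually equal to a value $\delta_*(a,b)\in\{0,\pm1\}$ for every fixed $(a,b)$. Lemma 4.2, with $h=0$ or $h=1$ according to the sign, shows that $\delta_*$ is not identically zero.

For all sufficiently large $m$, the number
$$D_m=\sum_{a,b\ge0}\delta_*(a,b)\,(p^aq^b)^{-m}$$
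is therefore nonzero, because its first nonzero term dominates. Fix such an $m$ and replace $(p,q)$ by $(p^m,q^m)$, which does not change the array. By dominated convergence, $p^{u_1}$ times the sum over our cluster tends to $D_m$. In particular the cluster sum is eventually nonzero.

*The contradiction.* Suppose that $\xi$ is algebraic. We have
$$\sum_{a,b}\delta(a,b)p^{-a}q^{-b}-(1-p^{-w})(1-q^{-w'})\,\xi=0.$$
Keep the terms containing $\xi$ and the clusters with $j,j'\le i+1$. The error is $p^{-(i+2)X+O(u_0)}$.

Each cluster sum is a monomial times an integer of size $e^{O(u_0)}$. So Lemma 5.1 applies with $r=(i+2)^2+1$, with $\ell=X\log p/(40r^2)$, and with $I$ the single cluster at $(iX,0)$. It says that this cluster sum vanishes infinitely often. This contradiction proves (a). ∎

*Proof of Theorem 1.2.* The three slopes are $1.584\ldots$, $1.514\ldots$ and $1.542\ldots$, so the pairs are admissible. If $\log_23$ has bounded partial quotients, Theorem 1.3 applies to $(2^m,3^m)$ for every $m$.

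Otherwise there are convergents $E/G$ with $G\to\infty$ and $G\,|E-G\log_23|\to0$. Put $X_0=1/|E-G\log_23|$.

Consider a pair whose members are $2^i$ and $3^j$. The primitive vector proportional to $(E/i,G/j)$, with coordinates ordered as $p,q$, satisfies the approximation hypothesis of Proposition 7.1 with $X\asymp X_0$. If its coordinate sum is divisible by $3$, then neither coordinate is. In that case $v_3(E/G)=v_3(i/j)$, where $v_3$ is the $3$-adic valuation.

For our three pairs, $i/j$ equals $1$, $12/5$ and $22/9$, with the distinct valuations $0$, $1$ and $-2$. So a given direction has coordinate sum divisible by $3$ for at most one of the pairs. Along a subsequence, Proposition 7.1 therefore applies to two of them.

Suppose that (a) fails for both. Apply the proposition to the first pair, pass to the resulting subsequence, and apply it to the second. In the exponent coordinates of $2$ and $3$, we obtain two integer vectors $(E',G')$ of length $\asymp X_0$, each with $|E'-G'\log_23|=o(1/X_0)$.

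Their determinant tends to zero, so they are eventually parallel. Their common direction then has coordinate sum divisible by $3$ for two different pairs, which is impossible. ∎

## 8 Concluding remarks

Theorem 2.1 reduces the covering problem to three color counts and one correction at a corner. The increments of their minimum depend on two rotation sums. A bounded run of partial quotients makes these sums repeat with few block types, while a suitable large partial quotient makes them periodic over long ranges. In both cases Lemma 5.1 turns algebraicity into an exact cancellation, which Lemma 4.2 rules out.

**Open problems.** The unconditional irrationality of $\sigma(2,3)$ remains open. The main obstacle is a continued fraction in which large partial quotients recur at bounded intervals, always after convergents $E/G$ with $3\mid E+G$. The color imbalance then drifts, and the number of block types becomes too large for Lemma 5.1. It would also be interesting to name one system with irrational density, and to extend Theorem 2.1 to slopes outside $(3/2,8/5)$.
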